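\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ph}{\mathcal{P}_h}
\newcommand{\Qh}{\mathcal{Q}_h}
\newcommand{\Rh}{\mathcal{R}_h}
\newcommand{\Sh}{\mathcal{S}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Decoupled Multiphysics Finite Element Methods\\ of Arbitrary Order for a Poroelasticity Model}
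\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies decoupled finite element approximations of quasi-static poroelasticity in the multiphysics formulation of Feng, Ge and Li, whose decoupled method is of first order in time and requires $\tau=O(h^2)$ for the time step $\tau$. For every $k\ge1$ we construct a method of order $k$ which solves one diffusion problem and one generalized Stokes problem per step. It needs no inner iteration, no mesh constraint and no weak coupling condition. With Taylor--Hood elements of pressure degree $r$, the energy error is $O(\tau^k+h^{r+1})$. In suitably weighted norms, the constant in the error estimate is independent of the material parameters and of the final time. For time-independent data, a self-starting variant keeps its temporal order without any regularity assumption on the solution. We also prove two sharpness results. The temporal error constant grows like the power $k/2$ of the condition number of the coupling operator, and this growth is optimal over the corresponding class of elliptic--parabolic problems. Moreover, no non-iterative multistep method with fixed coefficients and of order above one is stable for all condition numbers.
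\end{abstract}

\section{Introduction}\label{sec-1}

A poroelastic medium is an elastic skeleton whose pores are filled with a viscous fluid. Soil, rock, gels and soft tissue are familiar examples. In the quasi-static model, the deformation of the skeleton and the diffusion of the fluid act on each other at every instant. Good solvers exist for each process, so one would like to advance the model by calling each solver once per time step. The difficulty is to do so without losing stability or accuracy.

Feng, Ge and Li \cite{FGL} rewrote the model as a generalized Stokes problem coupled to a diffusion problem; related total pressure formulations appear in \cite{LMW,OR}. Their main theorem, which closes \cite[Section 3]{FGL}, bounds the energy error by $O(\tau+h^2)$ and the $L^2(H^1)$ pressure error by $O(\tau+h)$. For their decoupled method it requires $\tau=O(h^2)$.

Several decoupled methods of first order avoid such a constraint; see \cite{CGLM,CR,KVV}. Higher order has proved harder. The semi-explicit schemes of Altmann, Maier and Unger \cite{AMU1,AMU2} were extended to order three in \cite{AMuU2}, to order six by Akrivis, Chen and Yu \cite{ACY}, and to Runge--Kutta methods in \cite{AMuU3}. They need a small coupling strength $\omega\sim\alpha^2/(c_0(\lambda+\mu))$, where $c_0$ is the storage coefficient. For the $k$-step schemes the condition $\omega\le1/(2^k-1)$ is necessary \cite{ACY}, so Biot's limit $c_0=0$ is excluded. Inner iterations relax this condition \cite{AD1,AD2,AMuU1}. For the total pressure formulation, Lee \cite{Lee} analyzed partitioned Crank--Nicolson schemes under the assumption $\mu\lesssim\lambda$. Most recently, Zhao, Zhang, Cheng and Sun \cite{ZZCS} obtained non-iterative second order methods under a material condition, which holds when $\lambda/\mu$ is large in terms of the inf-sup constant. We know of no earlier non-iterative method of order above one whose analysis covers all material parameters.

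Our aim is to construct such methods for every order. The Stokes solve defines a symmetric operator $\cN$ that sends the fluid content to the pressure. Its condition number is at most $\rho^{-2}$, where $\rho$ depends only on the inf-sup constant and the dimension. We split $\cN=\cN_++\cN_-$ into nonnegative parts such that $\rho\cN_++\rho^{-1}\cN_-$ is a multiple of the identity. We then replace $\cN$ by $G\cN_++G^{-1}\cN_-$, where $G$ is a scalar filter in time with three properties. Its leading coefficient is $\rho$, which decouples the step. It has positive real part, which gives stability. It equals the identity up to order $k$, which gives accuracy. The resulting temporal error is $O((\tau/\rho)^k)$, and we show that the power of $\rho$ is optimal.

Several ingredients have precedents. Rosales, Seibold, Shirokoff and Zhou \cite{RSSZ} enlarge the unconditional stability region of implicit--explicit methods by moving a multiple root toward $1$, and our filter uses the same device. The existence of $A(\alpha)$-stable multistep methods of every order is due to Grigorieff and Schroll \cite{GS}. The square root of a condition number appears in a similar way in momentum methods and gain margin problems \cite{VB,WCJG}. The treatment of nonsmooth data follows Lubich's convolution quadrature \cite{Lub}. The lower bound adapts the chain examples of Nesterov \cite{Nes} and of Arjevani and Shamir \cite{AS}.

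Section \ref{sec-2} recalls the model and studies its spatial discretization. Section \ref{sec-3} introduces the methods and proves their stability and the main error estimate, Theorem \ref{thm-main}. Section \ref{sec-4} treats nonsmooth data, and Section \ref{sec-5} contains the sharpness results. The paper is theoretical and is restricted to uniform time steps.

\section{PDE model and its spatial discretization}\label{sec-2}

\subsection{Preliminaries}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded polyhedral Lipschitz domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the inner product on $\partial\Omega$. Let $\Gamma_u\ne\partial\Omega$ and $\Gamma_p$ be unions of boundary faces, and set
\[
\bV:=\{\bv\in H^1(\Omega)^d:\bv|_{\Gamma_u}=0\},\qquad W:=\{\psi\in H^1(\Omega):\psi|_{\Gamma_p}=0\}.
\]
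If $\Gamma_u=\emptyset$, the elements of $\bV$ are also required to be orthogonal to the rigid motions. The case analyzed in \cite{FGL} is $\Gamma_u=\Gamma_p=\emptyset$.

We take finite element spaces $\bV_h\subset\bV$, $M_h\subset L^2(\Omega)$ and $W_h\subset W\cap M_h$, with $1\in W_h$ if $\Gamma_p=\emptyset$. With $\eps(\bv)$ the symmetric gradient, we assume that
\begin{equation}\label{infsup}
\sup_{\bv\in\bV_h}\frac{(\dv\bv,\varphi)}{\|\eps(\bv)\|}\ge\beta\|\varphi\|\qquad\forall\varphi\in M_h
\end{equation}
for some $\beta>0$. For the Taylor--Hood pair this is standard when $\varphi$ has mean zero \cite{BBF}. Constants are controlled by one field with nonzero net flux, which exists because $\Gamma_u\neq\partial\Omega$. The supremum in \eqref{infsup} is at most $\sqrt d\,\|\varphi\|$.

Throughout, $k\ge1$ is the order in time. \emph{The symbol $C_k$ denotes constants depending only on $k$, and $C$ denotes constants depending only on $k$, $\beta$ and $d$.}

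\subsection{PDE model and its multiphysics form}

The displacement $\bu$ and the pressure $p$ satisfy, in $\Omega\times(0,T)$,
\begin{align*}
-\dv\bigl(\mu\eps(\bu)+\lambda\dv\bu\,I\bigr)+\alpha\nabla p&=\mathbf f,\\
(c_0p+\alpha\dv\bu)_t-\mu_f^{-1}\dv\bigl(K(\nabla p-\rho_f\mathbf g)\bigr)&=\phi.
\end{align*}
The traction $\mathbf f_1$ is prescribed off $\Gamma_u$ and the influx $\phi_1$ off $\Gamma_p$. The constants $\mu,\alpha,\mu_f>0$ and $\lambda,c_0\ge0$ are arbitrary. The permeability $K$ is symmetric, bounded and uniformly positive definite. Following \cite{FGL}, put $\eta:=c_0p+\alpha\dv\bu$, $\xi:=\alpha p-\lambda\dv\bu$ and
\[
(\kappa_1,\kappa_2,\kappa_3):=\frac{(\alpha,\lambda,c_0)}{\alpha^2+\lambda c_0}.
\]
Then $U=(\bu,\xi,\eta,p)$ satisfies
\begin{gather}
\mu(\eps(\bu),\eps(\bv))-(\xi,\dv\bv)=F(t;\bv)\qquad\forall\bv\in\bV,\label{m1}\\
\kappa_3\xi+\dv\bu=\kappa_1\eta,\qquad p=\kappa_1\xi+\kappa_2\eta,\label{m2}\\
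(\eta_t,\psi)+a(p,\psi)=\Phi(t;\psi)\qquad\forall\psi\in W,\label{m3}
\end{gather}
and $\eta(0)=\eta_0$. Here
\begin{gather*}
a(p,\psi):=\mu_f^{-1}(K\nabla p,\nabla\psi),\qquad F(t;\bv):=(\mathbf f,\bv)+\langle\mathbf f_1,\bv\rangle,\\
\Phi(t;\psi):=(\phi,\psi)+\langle\phi_1,\psi\rangle+\mu_f^{-1}(K\rho_f\mathbf g,\nabla\psi).
\end{gather*}
We write $|p|_a:=a(p,p)^{1/2}$ and $\|F\|_*:=\sup_{\bv\in\bV}F(\bv)/\|\eps(\bv)\|$. We also set
\begin{equation}\label{params}
\kappa_4:=\kappa_3+\frac d\mu,\qquad\nu:=\kappa_2+\frac{\kappa_1^2}{\kappa_4},\qquad\rho:=\min\Bigl\{\frac14,\frac{\beta}{\sqrt d}\Bigr\}.
\end{equation}
Errors are measured in the norm
\[
\tn{U}:=\sqrt\mu\,\|\eps(\bu)\|+\sqrt{\kappa_4}\,\|\xi\|+\sqrt\nu\,\|\eta\|+\nu^{-1/2}\|p\|.
\]
It dominates the energy norm of \cite{FGL}, and it still controls $\xi$ and $p$ when $c_0=0$.

\subsection{Analysis of the spatial discretization}

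Let $\Qh$ be the $L^2$-projection onto $M_h$. Let $\Rh$ and $\Sh$ be the orthogonal projections onto $\bV_h$ and $W_h$ for $(\eps(\cdot),\eps(\cdot))$ and $a(\cdot,\cdot)$, respectively. If $\Gamma_p=\emptyset$, then $\Sh$ preserves the mean.

For data $\eta_h\in M_h$ and $F$, the generalized Stokes problem asks for $(\bu_h,\xi_h)\in\bV_h\times M_h$ with
\begin{equation}\label{stokes}
\begin{aligned}
\mu(\eps(\bu_h),\eps(\bv))-(\xi_h,\dv\bv)&=F(\bv)&&\forall\bv\in\bV_h,\\
\kappa_3(\xi_h,\varphi)+(\dv\bu_h,\varphi)&=\kappa_1(\eta_h,\varphi)&&\forall\varphi\in M_h.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-N}
Problem \eqref{stokes} has a unique solution, and
\begin{equation}\label{stokes-est}
\sqrt\mu\,\|\eps(\bu_h)\|+\sqrt{\kappa_4}\,\|\xi_h\|\le C\bigl(\mu^{-1/2}\|F\|_*+\kappa_1\kappa_4^{-1/2}\|\eta_h\|\bigr).
\end{equation}
Moreover, $\kappa_1\xi_h+\kappa_2\eta_h=\cN\eta_h+p_F$, where $p_F\in M_h$ depends linearly on $F$ and $\cN$ is a symmetric operator on $M_h$ with
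\begin{equation}\label{spec}
\nu\le\cN\le\rho^{-2}\nu.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $(\bu_h,\xi_h)$ gives $\mu\|\eps(\bu_h)\|^2+\kappa_3\|\xi_h\|^2=F(\bu_h)+\kappa_1(\eta_h,\xi_h)$. By \eqref{infsup}, $\beta\|\xi_h\|\le\mu\|\eps(\bu_h)\|+\|F\|_*$. Young's inequality now yields \eqref{stokes-est}, and hence unique solvability.

For $\varphi\in M_h$ let $\mathcal T\varphi:=\Qh\dv\mathbf z$, where $\mathbf z\in\bV_h$ solves $(\eps(\mathbf z),\eps(\bv))=(\varphi,\dv\bv)$ for all $\bv\in\bV_h$. Then $\mathcal T$ is symmetric, and $(\mathcal T\varphi,\varphi)$ is the square of the supremum in \eqref{infsup}. Thus $\beta^2\le\mathcal T\le d$. Eliminating $\bu_h$ gives $\cN=\kappa_2+\kappa_1^2(\kappa_3+\mathcal T/\mu)^{-1}$, so $\nu\le\cN\le d\beta^{-2}\nu$.
\end{proof}

By Lemma \ref{lem-N}, the semidiscrete problem amounts to finding $Z(t)=(\eta(t),p(t))\in M_h\times W_h$ with
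\begin{equation}\label{reduced}
(\eta_t,\psi)+a(p,\psi)=\Phi(t;\psi)\quad\forall\psi\in W_h,\qquad p=\cN\eta+p_F(t),
\end{equation}
and $(\eta(0)-\eta_0,\psi)=0$ for all $\psi\in W_h$. We put $\|\eta\|_{\cN}:=(\cN\eta,\eta)^{1/2}$, and likewise for other positive operators. For $Z\in M_h\times M_h$ we set $\|Z\|_\cE:=\|\eta\|_\cN+\|p\|_{\cN^{-1}}$. By \eqref{spec},
\begin{equation}\label{equiv}
\rho\|Z\|_\cE\le\sqrt\nu\,\|\eta\|+\nu^{-1/2}\|p\|\le\rho^{-1}\|Z\|_\cE.
\end{equation}

Much of the analysis uses only this structure. We call \eqref{reduced} a \emph{reduced problem} whenever $M_h$ is a finite-dimensional inner product space, $W_h$ is a subspace, $a$ is a symmetric nonnegative form on $W_h$, and $\cN$ is symmetric and satisfies \eqref{spec} for some $\nu>0$ and $0<\rho\le1/4$.

\begin{remark}\label{rem-general}
Galerkin discretizations of the elliptic--parabolic systems of \cite{ACY,AMuU2,AMuU3} are reduced problems. In the inner product given by the storage term, $\cN^{-1}$ is the identity plus a nonnegative Schur complement of norm at most $\omega$. One may therefore take $\nu=(1+\omega)^{-1}$ and $\rho=\min\{1/4,(1+\omega)^{-1/2}\}$, however large $\omega$ is. This covers the fully clamped case $\Gamma_u=\partial\Omega$ when $c_0>0$, although we do not claim uniformity as $c_0\to0$ in that case.
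\end{remark}

We next define a projection adapted to the model. Let $U\in\bV\times L^2\times L^2\times W$ satisfy \eqref{m2}, and let $F$ be given by \eqref{m1}. Define $\Ph U=(\tilde\bu,\tilde\xi,\tilde\eta,\tilde p)$ by $\tilde p:=\Sh p$ and $\cN\tilde\eta+p_F=\tilde p$, with $(\tilde\bu,\tilde\xi)$ the solution of \eqref{stokes} for the data $(\tilde\eta,F)$. Once $\tilde p$ is known, this takes one Stokes solve: replace the second equation of \eqref{stokes} by $\tilde\xi+\lambda\Qh\dv\tilde\bu=\alpha\tilde p$, and then set $\tilde\eta=c_0\tilde p+\alpha\Qh\dv\tilde\bu$. We also put
\[
\Pi_hU:=(\Rh\bu,\Qh\xi,\Qh\eta,\Qh p),\qquad E_h(U):=\tn{U-\Pi_hU}+\nu^{-1/2}\|p-\Sh p\|.
\]

\begin{lemma}\label{lem-proj}
There holds $\tn{\Ph U-\Pi_hU}\le CE_h(U)$.
\end{lemma}

\begin{proof}
Let $(\bar\bu,\bar\xi)$ solve \eqref{stokes} with data $(\Qh\eta,F)$. Then $(\bar\bu-\Rh\bu,\bar\xi-\Qh\xi)$ solves \eqref{stokes} with load $\bv\mapsto-(\xi-\Qh\xi,\dv\bv)$ and with $\kappa_1\eta_h=\Qh\dv(\bu-\Rh\bu)$. Since $1/\mu\le\kappa_4$, estimate \eqref{stokes-est} gives
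\[
\sqrt\mu\,\|\eps(\bar\bu-\Rh\bu)\|+\sqrt{\kappa_4}\,\|\bar\xi-\Qh\xi\|\le CE_h(U).
\]
Next, $\cN(\tilde\eta-\Qh\eta)=(\Sh p-\Qh p)-\kappa_1(\bar\xi-\Qh\xi)$. We have $\|\Sh p-\Qh p\|\le\|p-\Sh p\|$ and $\kappa_1^2\le\nu\kappa_4$, so $\sqrt\nu\,\|\tilde\eta-\Qh\eta\|\le CE_h(U)$. Finally, apply \eqref{stokes-est} to $(\tilde\bu-\bar\bu,\tilde\xi-\bar\xi)$, which has the data $(\tilde\eta-\Qh\eta,0)$.
\end{proof}

\section{Fully discrete finite element methods}\label{sec-3}

\subsection{Basic time-stepping formulas}

Let $t_n=n\tau$ and $T=L\tau$. Sequences $(v^n)_{n\ge0}$ are extended by zero to $n<0$, and a function of $t$ is identified with its values at the $t_n$. A power series $R(\zeta)=\sum_jR_j\zeta^j$ acts on sequences by $[Rv]^n:=\sum_{j=0}^nR_jv^{n-j}$. When $R$ is rational, this is a linear recursion of fixed length. We write
\[
\|R\|_1:=\sum_{j\ge0}|R_j|,\qquad\Var v:=\sum_{n=0}^L\|v^n-v^{n-1}\|,
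\]
where the norm in $\Var$ is the one in use. Note that $\max_{n\le L}\|v^n\|\le\Var v$ and $\Var(Rv)\le\|R\|_1\Var v$.

Set $\sigma:=(1-\rho)^{-1/k}-1$ and $\tau_*:=\tau/\sigma$. Then $\rho/k\le\sigma\le4\rho/(3k)\le1/3$. Define
\begin{equation}\label{symbols}
\begin{gathered}
x:=1-\zeta,\qquad w:=\frac{x}{x+\sigma},\qquad G:=1-w^k,\qquad\delta:=x(1+Gy),\\
y:=\sum_{j=1}^{k-1}y_jw^j,\qquad y_j:=\sigma\int_0^1t(1+\sigma t)^{j-1}\,dt.
\end{gathered}
\end{equation}
At $\zeta=0$ we have $G=\rho$ and $\delta\ge1$. The operator $\delta/\tau$ will replace $\partial_t$. It has order $k$, because $x=\sigma w/(1-w)$ and hence
\begin{equation}\label{order}
\frac{-\log\zeta}{x}=\int_0^1\frac{dt}{1-tx}=1+\int_0^1\frac{\sigma tw\,dt}{1-(1+\sigma t)w}=1+y+O(w^k)\qquad(w\to0).
\end{equation}

By \eqref{spec}, the commuting operators
\[
\cN_+:=\frac{\cN-\nu}{1-\rho^2},\qquad\cN_-:=\frac{\nu-\rho^2\cN}{1-\rho^2}
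\]
are nonnegative, and their sum is $\cN$. We replace $\cN$ by
\begin{equation}\label{NG}
\cN_G:=G\cN_++G^{-1}\cN_-=A\cN+\nu B,\qquad A:=\frac{G-\rho^2G^{-1}}{1-\rho^2},\quad B:=\frac{G^{-1}-G}{1-\rho^2}.
\end{equation}
At $\zeta=0$ we have $A=0$ and $B=1/\rho$. Thus $\cN$ is applied only to values from earlier steps.

\subsection{The fully discrete algorithm}

\noindent{\bf Decoupled Algorithm of order $k$ (DA$_k$):}
\begin{itemize}
\item[(i)] Choose a starting polynomial $U^\flat(t)=(\bu^\flat,\xi^\flat,\eta^\flat,p^\flat)$ of degree at most $k-1$, with values in $\bV_h\times M_h\times M_h\times W_h$ and with $U^\flat(0)=\Ph U(0)$. Set $\widehat U^0:=U^\flat(0)$ and $\bar p^0:=p^\flat(0)$.

\item[(ii)] For $n=1,\dots,L$, compute $\widehat U^n=(\hat\bu^n,\hat\xi^n,\hat\eta^n,\hat p^n)$ and the output $U_h^n$ as follows.

{\em Step 1:} Find $(\hat\eta^n,\hat p^n)\in M_h\times W_h$ such that, for all $\psi\in W_h$,
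\begin{gather}
\bigl(\eta^\flat_t(t_n)+\tau^{-1}[\delta(\hat\eta-\eta^\flat)]^n,\psi\bigr)+a(\hat p^n,\psi)=\Phi(t_n;\psi),\label{s1}\\
\hat p^n=p^\flat(t_n)+[A(\bar p-p^\flat)]^n+\nu[B(\hat\eta-\eta^\flat)]^n.\label{s2}
\end{gather}

{\em Step 2:} Let $(\hat\bu^n,\hat\xi^n)$ solve \eqref{stokes} with data $(\hat\eta^n,F(t_n))$. Put $\bar p^n:=\kappa_1\hat\xi^n+\kappa_2\hat\eta^n$.

{\em Step 3:} Set $U_h^n=(\bu_h^n,\xi_h^n,\eta_h^n,p_h^n):=U^\flat(t_n)+[G^3(\widehat U-U^\flat)]^n$.
\end{itemize}

For a reduced problem we keep only the components $Z=(\eta,p)$ and take $Z^\flat(0)=Z(0)$. Step 2 then reads $\bar p^n=\cN\hat\eta^n+p_F(t_n)$.

\begin{remark}
(a) Equation \eqref{s2} says that $\hat\eta^n-(\rho/\nu)\hat p^n$ is known from earlier steps. Step 1 is therefore one diffusion solve, with the positive definite form $\frac{\rho\,\delta|_{\zeta=0}}{\nu\tau}(p,\psi)+a(p,\psi)$. Step 2 is the Stokes problem of \cite{FGL}. Both matrices are independent of $n$, and $O(k)$ vectors are stored.

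(b) Step 3 involves no solve and does not feed back into the other steps. It serves to obtain the optimal dependence on $\rho$.

(c) The starting polynomial plays the role of the starting values of a $k$-step method. For $k=1$ it is the constant $\Ph U(0)$.
\end{remark}

\subsection{Stability analysis}

This subsection applies to every reduced problem. We regard the functions in \eqref{symbols} and \eqref{NG} as rational functions of the complex variable $x$.

\begin{lemma}\label{lem-sector}
There is $c=c(k)\in(0,1/4]$ such that on $\Sigma:=\{x\ne0:\re x\ge-c\min(|x|,\sigma)\}$ we have $|w|<1$ and
\begin{gather}
\frac{C_k^{-1}\sigma}{\sigma+|x|}\le|G|\le\frac{C_k\,\sigma}{\sigma+|x|},\qquad\Bigl|\frac\delta x-1\Bigr|\le\frac{|w|}3,\label{size}\\
|\arg G|+\max\{|\arg G|,|\arg\delta|\}\le\pi-|G|/5.\label{angle}
\end{gather}
\end{lemma}

\begin{proof}
If $\re x\ge-\sigma/4$, then $w$ lies in the disk $\mathcal K:=\{|w-1/3|\le2/3\}$, which meets the unit circle only at $1$. Hence $G/(1-w)=1+w+\dots+w^{k-1}$ has no zero in $\mathcal K$. Since $1-w=\sigma/(x+\sigma)$, the bounds on $|G|$ follow. By convexity,
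\begin{equation}\label{ysum}
\sum_{j=1}^{k-1}y_j=\int_0^1\bigl((1+\sigma t)^{k-1}-1\bigr)dt\le\frac{(1+\sigma)^k-1}2=\frac{\rho}{2(1-\rho)}\le\frac16.
\end{equation}
Together with $|G|\le2$, this gives the bound on $\delta/x-1$. It also gives $|\arg(1+Gy)|\le\arcsin(|G|/6)\le|G|/5$.

From $|G-1|<1$ we get $\cos\arg G>|G|/2$, so $|\arg G|\le\pi/2-|G|/2$. On $\Sigma$ we have $|\arg x|\le\pi/2+\arcsin(c\min\{1,\sigma/|x|\})$. By the lower bound on $|G|$, this is at most $\pi/2+|G|/10$ if $c$ is small enough in terms of $k$. Adding these angles proves \eqref{angle}.
\end{proof}

Let $\delta_j:=\sum_{i=1}^jx^i/i$. Then $\delta_j/\tau$ is the backward difference formula which differentiates polynomials of degree $j$ exactly. We use only its consistency.

\begin{lemma}\label{lem-filter}
There holds $\|G\|_1+\|x/\delta\|_1\le C_k$. For $1\le j\le k$, each of
\[
G^3-1,\qquad A-1,\qquad B,\qquad(\delta-\delta_j)/x
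\]
has the form $(x/\sigma)^jR$, where $\|R\|_1\le C_k$ and $|R|\le C_k$ on $\Sigma$.
\end{lemma}

\begin{proof}
Call a rational function $f(w)$ tame if $|f|+|f'|\le C_k$ on $\mathcal K$. Hardy's inequality \cite{Dur} states that $\sum_{n\ge1}|R_n|\le\frac12\int_{|\zeta|=1}|R'(\zeta)|\,|d\zeta|$ when $R$ is holomorphic on the closed unit disk. The map $\zeta\mapsto w$ sends that disk bijectively onto a disk inside $\mathcal K$. Hence $\|f(w)\|_1\le C_k$ for tame $f$. The functions $G$ and $(1-w)/G$ are tame, and so is $x/\delta=(1+Gy)^{-1}$ by \eqref{ysum}. This proves the first claim.

Now use $w^k=(x/\sigma)^jw^{k-j}(1-w)^j$ in the identities
\[
G^3-1=-w^k(1+G+G^2),\qquad B=\frac{w^k(1+G)}{(1-\rho^2)G},\qquad A-1=-w^k-\rho^2B.
\]
Since $j\ge1$, the factor multiplying $(x/\sigma)^j$ is tame in each case. Finally,
\[
(1-w)^{j-1}\frac{\delta-\delta_j}{x}=(1-w)^{j-1}Gy-\sum_{i=1}^{j-1}\frac{(\sigma w)^i(1-w)^{j-1-i}}{i+1}
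\]
is a polynomial in $w$ whose degree and coefficients are bounded by $C_k$. By \eqref{order} it equals $w^jP(w)$ for a polynomial $P$. Therefore $(\delta-\delta_j)/x=(x/\sigma)^j(1-w)P(w)$.
\end{proof}

We complexify the spaces, with forms linear in the first argument. For $x\in\Sigma$ and $\chi=(\chi_1,\chi_2,\chi_3)\in M_h\times M_h\times W_h$, let $\cL(x)\chi$ denote the solution $(\eta,p)\in M_h\times W_h$ of
\begin{equation}\label{resolvent}
(\eta-\chi_1,\psi)+\frac\tau\delta\,a(p-\chi_3,\psi)=0\quad\forall\psi\in W_h,\qquad p=\cN_G\eta+\chi_2.
\end{equation}
For $s\ne0$ with $|\arg s|\le3\pi/4$, define $\cL_0(s)\chi$ in the same way, with $(s,\cN)$ in place of $(\delta,\cN_G)$. Put
\[
\|(\eta,p)\|_x:=\|(\eta,p)\|_\cE+(\tau/|x|)^{1/2}|p|_a,\qquad\|\chi\|_x:=\|(\chi_1,\chi_2)\|_\cE+(\tau/|x|)^{1/2}|\chi_3|_a.
\]

\begin{lemma}\label{lem-res}
Both problems are uniquely solvable, and
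\begin{equation}\label{res1}
\|\cL(x)\chi\|_x\le C_k|G|^{-2}\|\chi\|_x,\qquad\|\cL_0(s)\chi\|_s\le C_k\|\chi\|_s.
\end{equation}
If $x\in\Sigma$, $|x|\le\sigma$ and $|s/x-1|\le1/4$, then $|\arg s|\le3\pi/4$ and
\begin{equation}\label{res2}
\|(\cL(x)-\cL_0(s))\chi\|_x\le C_k\bigl(|1-s/\delta|+|w|^k\bigr)\|\chi\|_x.
\end{equation}
\end{lemma}

\begin{proof}
Let $H:=|G|\cN_++|G|^{-1}\cN_-$, and set
\[
X^2:=\|\eta\|_H^2+\frac{\tau}{|\delta|}|p|_a^2,\qquad D:=\|\chi_1\|_H+\|\chi_2\|_{H^{-1}}+\Bigl(\frac\tau{|\delta|}\Bigr)^{1/2}|\chi_3|_a.
\]
In an eigenbasis of $\cN$ one sees that $\|\cN_G\eta\|_{H^{-1}}\le\|\eta\|_H$. Hence $\|p\|_{H^{-1}}\le X+D$. Taking $\psi=p$ in \eqref{resolvent} gives
\[
\overline G\,(\cN_+\eta,\eta)+\overline G^{\,-1}(\cN_-\eta,\eta)+\frac\tau\delta|p|_a^2=(\chi_1,p)-(\eta,\chi_2)+\frac\tau\delta a(\chi_3,p).
\]
The moduli of the three terms on the left add up to $X^2$. By \eqref{angle}, these terms lie in a sector of opening at most $\pi-|G|/5$. Consequently
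\[
\sin(|G|/10)\,X^2\le XD+D^2,
\]
and $X\le C_kD/|G|$. Since $|G|\le2$, we have $\frac{|G|}4\cN\le H\le\frac4{|G|}\cN$. Passing from $H$ to $\cN$ thus costs a factor $2|G|^{-1/2}$ on each side. As $|\delta|$ and $|x|$ are comparable, this proves the first bound. The same argument with $H=\cN$ and a sector of opening $3\pi/4$ proves the second. The systems are square, so they are uniquely solvable.

Under the assumptions of \eqref{res2}, we have $|\arg s|\le\pi/2+2\arcsin(1/4)<3\pi/4$ and $|G|\ge C_k^{-1}$. With $(\eta_\circ,p_\circ):=\cL_0(s)\chi$, subtraction gives
\[
(\cL(x)-\cL_0(s))\chi=\cL(x)\bigl((1-s/\delta)(\chi_1-\eta_\circ),\ (\cN_G-\cN)\eta_\circ,\ 0\bigr).
\]
Here $\|(\cN_G-\cN)\eta_\circ\|_{\cN^{-1}}\le\max\{|G-1|,|G^{-1}-1|\}\|\eta_\circ\|_\cN\le C_k|w|^k\|\eta_\circ\|_\cN$. Now \eqref{res2} follows from \eqref{res1}.
\end{proof}

The next theorem takes the place of the discrete energy law in \cite{FGL}. Its constant does not depend on $\rho$.

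\begin{theorem}\label{thm-stab}
Let $\chi^n=(\chi_1^n,\chi_2^n)\in M_h\times M_h$, and let $Z^n=(\eta^n,p^n)\in M_h\times W_h$ satisfy
\begin{equation}\label{perturbed}
([\delta(\eta-\chi_1)]^n,\psi)+\tau a(p^n,\psi)=0\quad\forall\psi\in W_h,\qquad p^n=[\cN_G\eta]^n+\chi_2^n
\end{equation}
for $0\le n\le L$. Then, for every $\tau>0$ and with $\Var$ taken in $\|\cdot\|_\cE$,
\begin{equation}\label{stab}
\max_{0\le n\le L}\|[G^3Z]^n\|_\cE+\Bigl(\tau\sum_{n=0}^L|[G^3p]^n|_a^2\Bigr)^{1/2}\le C_k\Var\chi.
\end{equation}
\end{theorem}

\begin{proof}
The recursion is uniquely solvable, linear and shift invariant. Writing $(\chi^n)$ as a sum of jumps, we may therefore assume that $\chi^n=(\chi_1,\chi_2)$ for all $n\ge0$, with $\|(\chi_1,\chi_2)\|_\cE=1$. Put $\chi=(\chi_1,\chi_2,0)$. The generating function of $G^3Z$ is
\[
G^3\,\frac{\cL_0(x)\chi}{x}+Y,\qquad Y:=G^3\,\frac{(\cL(x)-\cL_0(x))\chi}{x}.
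\]

The coefficients $(\eta_\circ^n,p_\circ^n)$ of $\cL_0(x)\chi/x$ are those of the coupled backward Euler method. The initial one is $\cL_0(1)\chi$, which is bounded by \eqref{res1}. For $n\ge1$ we have
\[
(\cN^{-1}(p_\circ^n-p_\circ^{n-1}),\psi)+\tau a(p_\circ^n,\psi)=0,\qquad\cN\eta_\circ^n=p_\circ^n-\chi_2.
\]
Testing with $p_\circ^n$ gives $\|p_\circ^n\|_{\cN^{-1}}^2+2\tau\sum_{i=1}^n|p_\circ^i|_a^2\le\|p_\circ^0\|_{\cN^{-1}}^2$. Since $\|G^3\|_1\le C_k$, this part satisfies \eqref{stab}.

For $Y$, use \eqref{res2} with $s=x$ when $|x|\le\sigma$. When $|x|\ge\sigma$, use \eqref{res1} and $|w|\ge1/2$. In both cases \eqref{size} gives
\[
\|Y\|_x\le C_k\frac{|G|\,|w|}{|x|}\le\frac{C_k\,\sigma}{(\sigma+|x|)^2}\qquad(x\in\Sigma).
\]
Thus the rational function $Y$ has no pole in $|\zeta|\le1$. On $\zeta=e^{\mathrm i\theta}$, $|\theta|\le\pi$, the quantities $|x|$ and $|\theta|$ are comparable. Cauchy's formula and Parseval's identity show that the coefficients $Y^n=(Y_\eta^n,Y_p^n)$ satisfy
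\[
\|Y^n\|_\cE\le C_k\int_0^\pi\frac{\sigma\,d\theta}{(\sigma+\theta)^2}\le C_k,\qquad\tau\sum_{n\ge0}|Y_p^n|_a^2\le C_k\int_0^\pi\frac{\sigma^2\theta\,d\theta}{(\sigma+\theta)^4}\le C_k.\qedhere
\]
\end{proof}

\subsection{Convergence analysis}

Let $v\in W^{k+1,1}(0,T)$ take values in a finite-dimensional normed space, with $v(0)=0$. Define
\[
[\![v]\!]:=\sum_{j=1}^k\tau_*^j\|v^{(j)}(0)\|+\tau_*^k\int_0^T\|v^{(k+1)}\|\,dt.
\]
Put $\dot v^0:=0$ and $\dot v^n:=v'(t_n)$ for $n\ge1$.

\begin{lemma}\label{lem-cons}
Each of the sequences $(G^3-1)v$, $(A-1)v$, $Bv$ and $v-\tau\delta^{-1}\dot v$ has variation at most $C_k[\![v]\!]$.
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
v(t)=\sum_{j=1}^k\frac{t_+^j}{j!}v^{(j)}(0)+\int_0^T\frac{(t-s)_+^k}{k!}v^{(k+1)}(s)\,ds.
\]
It therefore suffices to prove the bound $C_k\tau_*^j$ for $\varphi(t)=(t-s)_+^j$, where $s\ge0$, $1\le j\le k$, and $\dot\varphi$ is the left derivative. The sequences $x^{j+1}\varphi$ and $\delta_j\varphi-\tau\dot\varphi$ vanish unless $t_{n-j-1}<s<t_n$. Their entries are at most $C_k\tau^j$, and hence so are their $\ell^1$ norms.

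The variation of a sequence is bounded by the $\ell^1$ norm of its image under $x$. By Lemma \ref{lem-filter}, this image has the form $\sigma^{-j}Rx^{j+1}\varphi$ for the first three sequences. For the fourth it is
\[
\frac x\delta\bigl(\delta_j\varphi-\tau\dot\varphi+\sigma^{-j}Rx^{j+1}\varphi\bigr).
\]
Since $\|R\|_1+\|x/\delta\|_1\le C_k$, the claim follows.
\end{proof}

We first estimate the temporal error, keeping track of $\rho$.

\begin{theorem}\label{thm-time}
Let $Z\in W^{k+1,1}(0,T)$ solve a reduced problem. For every $\tau>0$, the output of {\rm(DA$_k$)} satisfies $\max_n\|Z(t_n)-Z_h^n\|_\cE\le C_k[\![Z-Z^\flat]\!]$, where $[\![\cdot]\!]$ is taken in $\|\cdot\|_\cE$. In particular, if $Z^\flat$ is the Taylor polynomial of $Z$ of degree $k-1$ at $0$, then
\begin{equation}\label{time-est}
\max_{0\le n\le L}\|Z(t_n)-Z_h^n\|_\cE\le C_k\Bigl(\frac\tau\rho\Bigr)^k\Bigl(\|Z^{(k)}(0)\|_\cE+\int_0^T\|Z^{(k+1)}\|_\cE\,dt\Bigr).
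\end{equation}
\end{theorem}

\begin{proof}
Let $v=(v_\eta,v_p):=Z-Z^\flat$ and $e^n:=\widehat Z^n-Z(t_n)$. Then $e^0=0$, $\hat\eta-\eta^\flat=e_\eta+v_\eta$ and $\bar p-p^\flat=\cN e_\eta+v_p$. Subtracting \eqref{reduced} from \eqref{s1}--\eqref{s2} shows that $e$ solves \eqref{perturbed} with
\begin{equation}\label{defects}
\chi_1=-(v_\eta-\tau\delta^{-1}\dot v_\eta),\qquad\chi_2=(A-1)v_p+\nu Bv_\eta.
\end{equation}
By \eqref{spec}, $\|\nu\varphi\|_{\cN^{-1}}\le\|\varphi\|_\cN$. Lemma \ref{lem-cons} thus gives $\Var\chi\le C_k[\![v]\!]$. Since $Z_h-Z=G^3e+(G^3-1)v$, Theorem \ref{thm-stab} and Lemma \ref{lem-cons} prove the first claim. The second follows from $\tau_*\le k\tau/\rho$.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{thm-main}
Assume \eqref{infsup}. Let the solution of \eqref{m1}--\eqref{m3} satisfy $U\in W^{k+1,1}(0,T;\bV\times L^2(\Omega)^3)$ and $p\in H^k(0,T;W)$. Then, for all $h,\tau>0$ and all material parameters, the output of {\rm(DA$_k$)} satisfies
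\begin{equation}\label{main}
\max_{0\le n\le L}\tn{U(t_n)-U_h^n}+\Bigl(\tau\sum_{n=0}^L|\Sh p(t_n)-p_h^n|_a^2\Bigr)^{1/2}\le C\bigl(\tau^k\mathsf T+\mathsf S+\mathsf I\bigr).
\end{equation}
Here $C$ depends only on $k$, $\beta$ and $d$, and
\begin{align*}
\mathsf T&:=\tn{\partial_t^kU(0)}+\int_0^T\tn{\partial_t^{k+1}U}\,dt+\Bigl(\int_0^T|\partial_t^kp|_a^2\,dt\Bigr)^{1/2},\\
\mathsf S&:=E_h(U(0))+\int_0^TE_h(\partial_tU)\,dt,\\
\mathsf I&:=\sum_{j=1}^{k-1}\tau^j\Bigl(\tn{\partial_t^j(U-U^\flat)(0)}+\tau^{1/2}|\partial_t^j(\Sh p-p^\flat)(0)|_a\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{params}, powers of $\rho$ and $\sigma$ may be absorbed into $C$. Write $\Ph U-U^\flat=v+\Lambda$, where
\[
v(t):=\Pi_h(U(t)-U(0))-(U^\flat(t)-U^\flat(0)),\qquad\Lambda(t):=(\Ph-\Pi_h)(U(t)-U(0)).
\]
The projection $\Pi_h$ does not increase $\tn{\cdot}$, and Lemma \ref{lem-proj} applies to $\partial_tU$. Hence, in the norm $\tn{\cdot}$,
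\begin{equation}\label{vL}
[\![v]\!]\le C(\tau^k\mathsf T+\mathsf I),\qquad\Var\Lambda\le C\mathsf S,\qquad\max_t\tn{U-\Ph U}\le C\mathsf S.
\end{equation}

Let $e^n:=\widehat U^n-\Ph U(t_n)$. We have $a(\tilde p,\psi)=a(p,\psi)$ for $\psi\in W_h$, and $\tilde p=\cN\tilde\eta+p_F$. The calculation leading to \eqref{defects} shows that $(e_\eta,e_p)$ solves \eqref{perturbed} with
\[
\chi_1=-(v_\eta-\tau\delta^{-1}\dot v_\eta)-\Lambda_\eta,\qquad\chi_2=(A-1)(v_p+\Lambda_p)+\nu B(v_\eta+\Lambda_\eta).
\]
Lemma \ref{lem-filter} gives $\|A\|_1+\|B\|_1\le C$. By Lemma \ref{lem-cons}, \eqref{equiv} and \eqref{vL}, $\Var\chi$ is bounded by the right-hand side of \eqref{main}. Moreover, $(G^3e_\bu,G^3e_\xi)$ solves \eqref{stokes} with data $(G^3e_\eta,0)$. Theorem \ref{thm-stab}, \eqref{equiv} and \eqref{stokes-est} therefore yield
\[
\max_n\tn{[G^3e]^n}+\Bigl(\tau\sum_n|[G^3e_p]^n|_a^2\Bigr)^{1/2}\le C(\tau^k\mathsf T+\mathsf S+\mathsf I).
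\]
Now $U_h-\Ph U=G^3e+(G^3-1)(v+\Lambda)$. Lemma \ref{lem-cons} and \eqref{vL} then bound the first term of \eqref{main}.

For the second term it remains to estimate $(G^3-1)z$, where $z:=\Sh p-p^\flat$. Since $G^3-1=x^kR$ with $\|R\|_1\le C$, it suffices to estimate $x^kz$. Write $z=\sum_{j=1}^{k-1}z^{(j)}(0)t_+^j/j!+z_*$. The sequence $x^kt_+^j$ has at most $k$ nonzero entries, each at most $C\tau^j$. The extension of $z_*$ by zero is of class $H^k$, so
\[
\tau|[x^kz_*]^n|_a^2\le C\tau^{2k}\int_{\max(0,t_{n-k})}^{t_n}|\Sh\partial_t^kp|_a^2\,dt.
\]
Summing over $n$ and using $|\Sh\varphi|_a\le|\varphi|_a$ gives $(\tau\sum_n|[x^kz]^n|_a^2)^{1/2}\le C(\tau^k\mathsf T+\mathsf I)$.
\end{proof}

\begin{remark}
(a) The starting error $\mathsf I$ vanishes for $k=1$. For $k\ge2$, let $U^\flat$ interpolate starting values $U^0=\Ph U(0),U^1,\dots,U^{k-1}$ at $t_0,\dots,t_{k-1}\le T$. Taylor's formula and the equivalence of norms on polynomials give
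\[
\mathsf I\le C\tau^k\mathsf T+C\max_{i<k}\bigl(\tn{U(t_i)-U^i}+\tau^{1/2}|\Sh p(t_i)-p^i|_a\bigr).
\]
This is the usual starting error of a $k$-step method.

(b) Take the Taylor--Hood pair $P_{r+1}$--$P_r$ on shape-regular meshes, with $W_h=W\cap M_h$. Assume the $L^2$ estimate $\|\varphi-\Sh\varphi\|\lesssim h^{r+1}\|\varphi\|_{H^{r+1}}$, as is done in \cite{FGL} for $r=1$. If $U\in W^{1,1}(0,T;(H^{r+2})^d\times(H^{r+1})^3)$, then $\mathsf S=O(h^{r+1})$. With starting values of matching accuracy, \eqref{main} gives
\[
\max_n\tn{U(t_n)-U_h^n}=O(\tau^k+h^{r+1}),\qquad\Bigl(\tau\sum_n|p(t_n)-p_h^n|_a^2\Bigr)^{1/2}=O(\tau^k+h^r).
\]
The rates of \cite{FGL} are the case $k=r=1$, obtained here without the constraint $\tau=O(h^2)$.
\end{remark}

\section{Error estimates for nonsmooth data}\label{sec-4}

Solutions of the model are often singular at $t=0$. We now take $F$ and $\Phi$ independent of $t$, which is the standing assumption of \cite{FGL}. In this case neither regularity nor starting values are needed.

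Define $\gamma_n$ by $\sum_n\gamma_n\zeta^n=1/\delta$. The \emph{self-starting version} of (DA$_k$) takes $U^\flat=0$ and performs Steps 1--3 for $n=0,1,\dots$. It uses the data $\gamma_nF$ and $\gamma_n\Phi$ in place of $F(t_n)$ and $\Phi(t_n)$. For $n=0$, it also adds $\tau^{-1}(\eta_0,\psi)$ to the right-hand side of \eqref{s1}.

\begin{theorem}\label{thm-rough}
Consider a reduced problem with $\eta_0\in M_h$, constant $p_F$, and $\Phi(\psi)=(g,\psi)+a(p_\Phi,\psi)$, where $g\in M_h$ and $p_\Phi\in W_h$. For $t_n\ge\tau_*$, the self-starting method satisfies
\begin{equation}\label{rough}
\|Z(t_n)-Z_h^n\|_\cE+t_n^{1/2}|p(t_n)-p_h^n|_a\le C_k\Bigl(\frac{\tau}{\rho\,t_n}\Bigr)^kD_n,
\end{equation}
where $D_n:=\|\eta_0\|_\cN+\|p_F\|_{\cN^{-1}}+t_n\|g\|_\cN+t_n^{1/2}|p_\Phi|_a$.
\end{theorem}

\begin{proof}
The generating function of $(Z_h^n)$ and the Laplace transform of $t\mapsto Z(\tau t)$ are
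\[
Y(x)=\frac{G^3}\delta\cL(x)\Bigl(\eta_0+\frac\tau\delta g,\,Ap_F,\,p_\Phi\Bigr),\qquad Y_0(s)=\frac1s\cL_0(s)\Bigl(\eta_0+\frac\tau sg,\,p_F,\,p_\Phi\Bigr).
\]
By assumption $1/n\le\sigma$. Let $\Gamma$ be the boundary of $\Sigma\cap\{|x|\ge1/n\}$, oriented upward, and let $\Gamma_1:=\Gamma\cap\{|x|\le\sigma\}$. For $|x|\ge1/n$, the norm on the left of \eqref{rough} is at most $(n|x|)^{1/2}\|\cdot\|_x$.

By \eqref{NG} and \eqref{size}, $|A|\le C_k(1+|x|)$ on $\Sigma$. Thus \eqref{res1} gives $\|Y\|_x\le C_k\sigma|x|^{-2}(1+|x|)D_n$ for $x\in\Sigma$ with $|x|\ge\sigma$. We may therefore deform the contour in Cauchy's formula and obtain
\[
Z_h^n=\frac1{2\pi\mathrm i}\int_\Gamma(1-x)^{-n-1}Y(x)\,dx.
\]
On $\Gamma\setminus\Gamma_1$ we have $\re x=-c\sigma$, so $|1-x|\ge\max\{1+c\sigma,(1+|x|)/2\}$. This part of the integral is at most
\[
C_k(1+c\sigma)^{-n}(n\sigma)^{1/2}D_n\le C_k(n\sigma)^{-k}D_n.
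\]

On $\Gamma_1$ put $s=-\log(1-x)$. Since $|x|\le1/3$, we have $|s/x-1|\le1/4$. The endpoints $s_\pm$ of the image curve satisfy $\re s_\pm\le-c\sigma/2$ and $3\sigma/4\le|s_\pm|\le5\sigma/4$. Extend this curve by the rays $\{ts_\pm:t\ge1\}$. The result lies in $|\arg s|\le3\pi/4$ and is an admissible contour for $Z(t_n)=\frac1{2\pi\mathrm i}\int e^{ns}Y_0(s)\,ds$. By \eqref{res1}, the rays contribute at most
\[
C_kD_n\int_1^\infty e^{-cn\sigma t/2}(n\sigma t)^{1/2}\,\frac{dt}t\le C_k(n\sigma)^{-k}D_n.
\]

On $\Gamma_1$ we have $e^{ns}ds=(1-x)^{-n-1}dx$ and $|1-x|^{-n-1}\le C_ke^{-cn|x|/2}$. Lemma \ref{lem-filter} and $|s-\delta_k|\le|x|^{k+1}$ give
\[
|G^3-1|+|A-1|+|1-s/\delta|+|w|^k\le C_k(|x|/\sigma)^k.
\]
Hence $\|Y(x)-Y_0(s)\|_x\le C_k(|x|/\sigma)^k|x|^{-1}D_n$ by Lemma \ref{lem-res}. The remaining part of the error is thus at most
\[
C_kD_n\int_{\Gamma_1}e^{-cn|x|/2}(n|x|)^{1/2}\Bigl(\frac{|x|}\sigma\Bigr)^k\frac{|dx|}{|x|}\le C_k(n\sigma)^{-k}D_n.
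\]
Since $\sigma\ge\rho/k$, this proves \eqref{rough}.
\end{proof}

For the poroelasticity model, the Lax--Milgram lemma gives $\Phi(\psi)=(g,\psi)+a(p_\Phi,\psi)$ on $W$. Here $p_\Phi\in W$, and $g$ is a constant which is zero if $\Gamma_p\ne\emptyset$. Put
\[
D:=\sqrt\nu\,\|\eta_0\|+\mu^{-1/2}\|F\|_*+T\sqrt\nu\,\|g\|+T^{1/2}|p_\Phi|_a.
\]
Let $U^h(t)$ be the semidiscrete solution, given by \eqref{reduced} and \eqref{stokes}.

\begin{corollary}
For every $\eta_0\in L^2(\Omega)$ and $\tau_*\le t_n\le T$, the self-starting method satisfies
\[
\tn{U^h(t_n)-U_h^n}\le C(\tau/t_n)^kD.
\]
Moreover, two runs of the self-starting method of order $2k$, with at most $CL$ steps in total, approximate all of $U^h(t_1),\dots,U^h(t_L)$ with error at most $C(\tau/T)^kD$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-rough} with $\Qh\eta_0$ and $\Sh p_\Phi$. By \eqref{stokes-est} and \eqref{equiv}, $D_n\le CD$. This bounds the errors in $\eta$ and $p$. The errors in $\bu$ and $\xi$ solve \eqref{stokes}, with the error in $\eta$ and the load $(1-[G^3\gamma]^n)F$ as data. Apply Theorem \ref{thm-rough} to the scalar problem with $\cN=\nu=\eta_0=1$ and $a=0$, $p_F=g=0$. It gives $|1-[G^3\gamma]^n|\le Cn^{-k}$, and the first claim follows from \eqref{stokes-est}.

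For the second claim let $m:=\lceil\max\{\sqrt L,2k/\rho\}\rceil$. Use a run with step $\tau$ for the times $t_n$ with $n\ge m$. Use a run with step $\tau/m$, of at most $m^2$ steps, for $1\le n<m$. Each value is taken after at least $m$ steps, so its error is at most $Cm^{-2k}D\le CL^{-k}D$.
\end{proof}

\section{Sharpness of the results}\label{sec-5}

In this section $W_h=M_h$, and we write $a(p,\psi)=(\cA p,\psi)$.

\subsection{The mesh constraint of the original method}

The constraint in \cite{FGL} cannot be removed without changing the method. With zero data, the decoupled method of that paper reads
\[
\eta^{n+1}=(I-X\cN)\eta^n,\qquad X:=\tau\cA(I+\kappa_2\tau\cA)^{-1}.
\]
The largest eigenvalue of $X\cN$ is at least $\nu\|X\|$, which exceeds $2$ when $(\nu-2\kappa_2)\tau\|\cA\|>2$. For $c_0=0$ we have $\nu-2\kappa_2=(\mu/d-\lambda)/\alpha^2$. Thus, if $c_0=0$ and $\mu>d\lambda$, the method has exponentially growing solutions unless $\tau=O(\|\cA\|^{-1})$. On quasi-uniform meshes this means $\tau=O(h^2)$.

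\subsection{Optimality of the error constant}

Consider reduced problems with $\eta_0=p_F=0$ and $\Phi(t;\psi)=(g(t),\psi)$. Call a method \emph{$J$-decoupled} if it has the following two properties.
\begin{itemize}
\item Every vector it forms is a linear combination of values of $g$, of earlier vectors $v$, and of vectors $f(\cA)v$ or $f(\cN)v$. The coefficients and the functions $f$ may be chosen in any way.
\item At most $Jn$ vectors of the type $f(\cN)v$ are formed before the output $Z^n$.
\end{itemize}
Both drained and undrained mechanical solves apply functions of $\cN$. The class therefore contains semi-explicit schemes, iterative splittings with $J$ sweeps, and their Krylov accelerations. Algorithm (DA$_k$) with $Z^\flat=0$ is $1$-decoupled.

\begin{theorem}\label{thm-lower}
Let $0<\rho\le1/4$, $1\le J\le1/\rho$, $\tau>0$, $n:=\lceil1/(J\rho)\rceil$ and $T\ge t_n$. There is a reduced problem with $\nu=1$, whose solution $Z\not\equiv0$ is smooth and vanishes near $t=0$, such that every $J$-decoupled method satisfies
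\[
\|Z(t_n)-Z^n\|_\cE\ge C_k^{-1}\Bigl(\frac{\tau}{J\rho}\Bigr)^k\int_0^T\|Z^{(k+1)}\|_\cE\,dt.
\]
\end{theorem}

\begin{proof}
Let $i:=Jn\le2/\rho$ and $\vartheta:=(1-\rho)/(1+\rho)\ge e^{-3\rho}$. Then $\vartheta^{2i+2}\ge e^{-15}$. Choose $m$ with $\vartheta^{2(m-i-1)}\le e^{-15}/2$, and let $M_h=\mathbb R^{2m}$ with its standard basis $(\mathbf e_l)$.

On each coordinate block $(2l-1,2l)$, let $\cN$ have eigenvalue $\rho^{-2}$ on $(1,1)$ and eigenvalue $1$ on $(1,-1)$. Let $P$ be the orthogonal projection onto the span of the vectors $\mathbf e_{2l}-\mathbf e_{2l+1}$, $1\le l<m$. Put $\cA:=\varkappa P$, with $\varkappa>0$ to be chosen. Let $v$ have $l$th block $\vartheta^{l-1}(1,\vartheta)$. A direct computation shows that $\cN^{-1}v$ has $l$th block $\rho\vartheta^{l-1}(1,-\vartheta)$. Hence
\[
Pv=0,\qquad(I-P)\cN^{-1}v=b:=\rho(\mathbf e_1-\vartheta^m\mathbf e_{2m}).
\]
The $l$th block contributes $\rho(\vartheta^{2l-2}-\vartheta^{2l})$ to $\|v\|_{\cN^{-1}}^2$. In particular, $\|v\|_{\cN^{-1}}^2\le\rho$.

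Fix a smooth function $\varphi_0$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Set $\varphi(t):=\varphi_0(t/t_n)$ and $g:=\varphi'b$. The difference $z:=p-\varphi v$ vanishes near $0$ and solves
\[
\cN^{-1}z'+\varkappa Pz=-\varphi'P\cN^{-1}v.
\]
Differentiating $j$ times and testing with $z^{(j)}$ gives $\frac d{dt}\|z^{(j)}\|_{\cN^{-1}}^2\le|\varphi^{(j+1)}|^2\|\cN^{-1}v\|^2/(2\varkappa)$. Thus $p\to\varphi v$ in $C^{k+1}[0,T]$ as $\varkappa\to\infty$. Since $\eta=\cN^{-1}p$, we can fix $\varkappa$ so that
\begin{equation}\label{limit}
\|p(t_n)-v\|_{\cN^{-1}}\le\tfrac12\bigl(\rho e^{-15}/2\bigr)^{1/2},\qquad\int_0^T\|Z^{(k+1)}\|_\cE\,dt\le C_k\sqrt\rho\;t_n^{-k}.
\end{equation}

Let $H_j$ be the span of the first $2j+1$ and the last $2j+1$ basis vectors. Then $g(t)\in H_0$, $f(\cA)H_j\subset H_j$ and $f(\cN)H_j\subset H_{j+1}$. Hence $p^n\in H_i$, so $p^n$ vanishes on the blocks $l=i+2,\dots,m-i-1$. It follows that
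\[
\|v-p^n\|_{\cN^{-1}}^2\ge\rho\bigl(\vartheta^{2i+2}-\vartheta^{2(m-i-1)}\bigr)\ge\rho e^{-15}/2.
\]
Combine this with \eqref{limit} and $t_n\ge\tau/(J\rho)$.
\end{proof}

Thus the factor $(\tau/\rho)^k$ in \eqref{time-est} is optimal. Moreover, $J\le1/\rho$ sweeps per step gain no more, up to a constant, than running (DA$_k$) with step $\tau/J$. This is a worst-case statement over all reduced problems. It is not a lower bound for the poroelasticity model on a given domain.

\subsection{An order barrier}

The coefficients of (DA$_k$) use a lower bound for $\beta$. We show that multistep methods of order two or more need information of this kind.

Apply a linear multistep method with fixed coefficients to the scalar problem $\cN=1/m$, $\cA=\ell/\tau$. If the method makes one mechanical solve and one diffusion solve per step, then $m$ enters one equation and $\ell$ another. Its characteristic determinant therefore has the form
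\[
\Psi(\zeta;m,\ell)=a_0(\zeta)+a_1(\zeta)m+\bigl(a_2(\zeta)+a_3(\zeta)m\bigr)\ell,
\]
with real polynomials $a_j$. The two solves are successive, so the system is block triangular at $\zeta=0$. Hence $\Psi(0;m,\ell)$ is a function of $m$ times a function of $\ell$, that is,
\begin{equation}\label{b1}
a_0(0)a_3(0)=a_1(0)a_2(0).
\end{equation}
We say that the method has order at least two if
\begin{equation}\label{b2}
a_2(1)\ne0,\qquad\Psi(e^{-s};m,-ms)=O(s^3)\quad(s\to0)\quad\text{for all }m.
\end{equation}
A zero of $\Psi$ in $|\zeta|<1$ means an exponentially growing solution or an unsolvable step.

\begin{theorem}
Assume \eqref{b1} and \eqref{b2}. For every $m_0>0$ there are $m\in(0,m_0)$ and $\ell>0$ such that $\Psi(\cdot\,;m,\ell)$ has a zero in $|\zeta|<1$.
\end{theorem}

\begin{proof}
Suppose not. Comparing powers of $m$ in \eqref{b2} gives $a_0=O(s^3)$ and $a_1=sa_2+O(s^3)$ at $\zeta=e^{-s}$. Let $m\to0$ with $\ell>0$ fixed. By Hurwitz's theorem, the nonzero polynomial $a_0+\ell a_2$ has no zero in the open unit disk. Thus $a_0/a_2$ takes no negative value there. If $a_0\not\equiv0$, this quotient has a zero of order at least three at $s=0$. It then takes negative values at points with $\re s>0$, which is impossible. Hence $a_0\equiv0$.

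Now take $\ell=\theta m$ with $\theta>0$, divide by $m$, and let $m\to0$. As before, $a_1+\theta a_2$ has no zero in the open disk. So $a_1(0)$ and $a_2(0)$ are not both zero, and by \eqref{b1} exactly one of them is. The nonconstant function $a_1/a_2$ then has a zero or a pole at $\zeta=0$. It takes negative values nearby, a contradiction.
\end{proof}

Order one is attainable. The fixed-stress splitting with one sweep has
\[
\Psi=(1-\zeta)\bigl(m_0-(m_0-m)\zeta\bigr)+\ell.
\]
For $0<m\le m_0$ both factors have positive real part in the open disk, so $\Psi$ has no zero there.

\begin{thebibliography}{99}\small

\bibitem{ACY} G. Akrivis, M. Chen and F. Yu, \emph{Implicit and implicit--explicit high-order BDF methods for coupled elliptic--parabolic systems}, arXiv:2601.01742.

\bibitem{AD1} R. Altmann and M. Deiml, \emph{A novel iterative time integration scheme for linear poroelasticity}, Electron. Trans. Numer. Anal., 60 (2024), pp.~256--275.

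\bibitem{AD2} R. Altmann and M. Deiml, \emph{A second-order iterative time integration scheme for linear poroelasticity}, SIAM J. Sci. Comput., 47 (2025), pp.~B875--B898.

\bibitem{AMU1} R. Altmann, R. Maier and B. Unger, \emph{Semi-explicit discretization schemes for weakly coupled elliptic-parabolic problems}, Math. Comp., 90 (2021), pp.~1089--1118.

\bibitem{AMU2} R. Altmann, R. Maier and B. Unger, \emph{Semi-explicit integration of second order for weakly coupled poroelasticity}, BIT Numer. Math., 64 (2024), article 20.

\bibitem{AMuU1} R. Altmann, A. Mujahid and B. Unger, \emph{Higher-order iterative decoupling for poroelasticity}, arXiv:2311.14400.

\bibitem{AMuU2} R. Altmann, A. Mujahid and B. Unger, \emph{Decoupling multistep schemes for elliptic--parabolic problems}, arXiv:2407.18594.

\bibitem{AMuU3} R. Altmann, A. Mujahid and B. Unger, \emph{Decoupling Runge--Kutta schemes for elliptic--parabolic problems}, arXiv:2605.22485.

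\bibitem{AS} Y. Arjevani and O. Shamir, \emph{Communication complexity of distributed convex learning and optimization}, Advances in Neural Information Processing Systems, 28 (2015).

\bibitem{BBF} D. Boffi, F. Brezzi and M. Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.

\bibitem{CGLM} M. Cai, H. Gu, J. Li and M. Mu, \emph{Some optimally convergent algorithms for decoupling the computation of Biot's model}, J. Sci. Comput., 97 (2023).

\bibitem{CR} N. Chaabane and B. Rivi\`ere, \emph{A splitting-based finite element method for the Biot poroelasticity system}, Comput. Math. Appl., 75 (2018).

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FGL} X. Feng, Z. Ge and Y. Li, \emph{Multiphysics finite element methods for a poroelasticity model}, arXiv:1411.7464.

\bibitem{GS} R. D. Grigorieff and J. Schroll, \emph{\"Uber $A(\alpha)$-stabile Verfahren hoher Konsistenzordnung}, Computing, 20 (1978).

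\bibitem{KVV} A. E. Kolesov, P. N. Vabishchevich and M. V. Vasilyeva, \emph{Splitting schemes for poroelasticity and thermoelasticity problems}, arXiv:1311.3766.

\bibitem{Lee} J. J. Lee, \emph{Unconditionally stable second order convergent partitioned methods for multiple-network poroelasticity}, arXiv:1901.06078.

\bibitem{LMW} J. J. Lee, K.-A. Mardal and R. Winther, \emph{Parameter-robust discretization and preconditioning of Biot's consolidation model}, SIAM J. Sci. Comput., 39 (2017).

\bibitem{Lub} C. Lubich, \emph{Convolution quadrature and discretized operational calculus. I}, Numer. Math., 52 (1988).

\bibitem{Nes} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.

\bibitem{OR} R. Oyarz\'ua and R. Ruiz-Baier, \emph{Locking-free finite element methods for poroelasticity}, SIAM J. Numer. Anal., 54 (2016).

\bibitem{RSSZ} R. R. Rosales, B. Seibold, D. Shirokoff and D. Zhou, \emph{Unconditional stability for multistep ImEx schemes: Theory}, SIAM J. Numer. Anal., 55 (2017).

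\bibitem{VB} B. Van Scoy and G. Bianchin, \emph{Temporal variabilities limit convergence rates in gradient-based online optimization}, arXiv:2510.12512.

\bibitem{WCJG} W. Wu, J. Chen, M. R. Jovanovi\'c and T. T. Georgiou, \emph{Tannenbaum's gain-margin optimization meets Polyak's heavy-ball algorithm}, arXiv:2409.19882.

\bibitem{ZZCS} J. Zhao, Q. Zhang, Q. Cheng and S. Sun, \emph{Penalty-based second-order predictor--corrector splitting methods for Biot's consolidation model}, arXiv:2612.01047.

\end{thebibliography}

\end{document}
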